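\documentclass[12pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[centertags]{amsmath}
\usepackage{amssymb}
\usepackage{bm}
\allowdisplaybreaks[4]
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}}
\begin{document}

\begin{flushright}
\textsf{}
\end{flushright}
\begin{center}
\Large\bfseries
Comment on the ``neutrino's wobble'':\\
bounds valid to all orders for a stored ion
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
Sir,
\end{flushleft}

I wish to show that neutrino masses cannot appreciably modulate the electron-capture decay of a stored ion, however often the neutrino is reabsorbed and however the ion is steered, cooled and watched. It is enough that the ion stays in the ring and is slower than light by a fixed margin. For the parameters of the GSI experiment \cite{Litvinov}, the bound proved below limits the amplitude of such a modulation to $a<1.4\times10^{-4}$.

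The modulation reported in \cite{Litvinov}, with $a\approx0.2$ and a period of 7~s, was ascribed to neutrino mixing \cite{Walker}; a later run gave $a=0.019(15)$ \cite{Ozturk}. Giunti rejected that explanation on grounds of causality \cite{Giunti}. The orthogonality of the mass states \cite{Orth} and real-time calculations for a free ion \cite{Free} support his conclusion. However, Peshkin \cite{Peshkin} observed that emission followed by reabsorption couples the mass channels. This process runs forward in time, so the causality argument does not exclude it. He argued that its effect need not be small over a half-life, and left its size open. Gal \cite{Gal} argued that daughters held in a ring could be detected at a modulated rate even if the parents decay exponentially. His mechanism is disputed in \cite{Peshkin}, but I know of no earlier bound on either effect. Theorems 1 and 2 below bound the first, and Theorem 3 the second.

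I do not exclude quantum beats between levels of the parent, as suggested in \cite{Giunti}. As in \cite{Peshkin}, I treat the ion and the apparatus as one quantum system, with Hilbert space $\mathcal H_P$ before the capture and $\mathcal H_D$ after it. The parent Hamiltonian $H_P(t)$ and the initial state in $\mathcal H_P$ are arbitrary, so they may describe beats or continuous monitoring. Competing channels, such as $\beta^+$ decay, are included in $\mathcal H_P$ and are held fixed. The question is how much the predictions can change when the neutrino from the capture is given masses and mixing.

Let $\varphi$ be the parent amplitude, and $\psi_k(\bm p)$ the amplitude for a daughter and a neutrino of mass $m_k$, momentum $\bm p$ and energy $E_k$. In the laboratory frame, in natural units,
\begin{align}
i\dot\varphi&=H_P\varphi+\sum_kU_{ek}\int d^3p\,V_k^\dagger\psi_k,
\qquad
i\dot\psi_k=(H_D+E_k)\psi_k+U_{ek}^*V_k\varphi,
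\label{model}\\
V_k&=(2\pi)^{-3/2}e^{-E_k/2\Lambda}\,\Pi_k^{1/2}\,e^{-i\bm p\cdot\bm x}J,
\qquad
\Pi_k=\tfrac12\left(1-\bm\sigma\cdot\bm p/E_k\right),
\nonumber
\end{align}
with $\|\varphi(0)\|=1$, $\psi_k(0)=0$ and $\sum_k|U_{ek}|^2=1$. Here $\bm x$ is the position operator of the daughter, so recoil is treated exactly, and $\Lambda$ is a cutoff of the order of the inverse nuclear radius. The weak transition operator $J(t)$ maps $\mathcal H_P$ to $\mathbb C^2\otimes\mathcal H_D$, where $\mathbb C^2$ carries the neutrino spinor index, and $\|J\|\le g$. To avoid questions of domain I take $H_P$, $H_D$ and $J$ bounded and piecewise continuous in $t$. The norms of $H_P$ and $H_D$ never enter.

I make two assumptions about the daughter.
\begin{itemize}
\item[(A)] It is confined: $|\bm x|\le R$.
\item[(B)] It obeys a speed limit: $\|[H_D(t),\bm n\cdot\bm x]\|\le v_0$ for all unit vectors $\bm n$, $H_D(t)$ does not connect positions more than $\ell$ apart, and $v_0e^{\Lambda\ell}\le v$ for some $v\in(0,1)$.
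\end{itemize}
Terms that commute with $\bm x$, such as potentials, spin couplings and Coulomb interactions with coolers and detectors, are unrestricted. Assumption (B) concerns only the kinetic energy with its vector potential. It amounts to flattening the dispersion law at momenta that the ring cannot store.

Choose any $u\in(v,1)$ and a time $T>0$, and put
\[
w=u-v,\quad \zeta=\frac{u}{\sqrt{1-u^2}},\quad A=\frac{1+\zeta^2w}{w^2},\quad L=\ln(1+\Lambda T),\quad m_*=\max_km_k .
\]
Let $\varphi^0$ be the parent amplitude when all the masses vanish. It does not depend on the mixing.

\runin{Theorem 1.}
\emph{Under (A) and (B), for all $t\le T$,}
\begin{equation}
\|\varphi(t)-\varphi^0(t)\|\le\varepsilon\equiv
g^2T\sum_k|U_{ek}|^2m_k^2\left[A(L+3)+\frac{2\zeta^3}{\pi^2v}\,m_kR\right].
\label{thm1}
\end{equation}
\emph{Hence the masses change the capture probability $1-\|\varphi\|^2$, and the probability of any event in the parent sector, by at most $2\varepsilon$.}

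\medskip
The term in $R$ comes from neutrinos slow enough for the ion to overtake them. It can be removed if the energy release is large and varies slowly. I express this by requiring a continuously differentiable operator $Y(t)$ such that
\begin{equation}
\|Y\|\le g/Q_0,\qquad \|i\dot Y+YH_P-H_DY-J\|\le\eta g .
\label{gap}
\end{equation}
For constant $J$ and a constant energy release, $JH_P-H_DJ=Q_0J$, this holds with $Y=J/Q_0$ and $\eta=0$.

\runin{Theorem 2.}
\emph{If (\ref{gap}) also holds, $\varepsilon$ in Theorem 1 may be replaced by}
\begin{equation}
g^2\sum_k|U_{ek}|^2\left[m_k^2ALT+\frac{\zeta^3m_k^3}{3\pi^2}\left(\frac{T}{Q_0}+D^2\right)\right],
\label{thm2}
\end{equation}
\emph{where $D=2/Q_0+\eta_*T$ and $\eta_*=\eta+(2\zeta m_*/u+g\Lambda^{3/2}/\pi)/Q_0$.}

\medskip
To isolate the effect of a mass splitting, replace the $m_k^2$ in any chosen subset by their mean, weighted with $|U_{ek}|^2$. Call the resulting masses $\bar m_k$, and put $\Xi=\sum_k|U_{ek}|^2(m_k^2-\bar m_k^2)^2$. Let $\varepsilon_*$ be the bound (\ref{thm1}) with every mass set to $m_*$.

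\runin{Theorem 3.}
\emph{Assume (A) and (B). For any outcome of any measurement on the ion and the apparatus at time $T$, the probabilities $P$ and $\bar P$ obtained with the masses $m_k$ and $\bar m_k$ satisfy}
\begin{equation}
|P-\bar P|\le\frac{g^2TL}{\pi^2w}\,\Xi\left(R+\frac{1}{\zeta m_*}\right)^2+(6+u^{-3})\,\varepsilon_* .
\label{thm3}
\end{equation}

Since the apparatus may store its own records, Theorem 3 covers daughter detection at earlier times, with any efficiency and resolution.

The proofs use two known ideas. A change of environment can be controlled by the time integral of the change in its correlation function \cite{Bath}, and a speed limit can be expressed through complex shifts of momentum \cite{Cone}. The new step is the estimate of that integral for a massive neutrino emitted by a source whose quantum motion is unknown.

Let $W(t,s)$ be the propagator of $H_D$, and put $W_{\bm p}=e^{i\bm p\cdot\bm x}We^{-i\bm p\cdot\bm x}$ and $\tau=t-s$. Eliminating $\psi_k$ from (\ref{model}) gives the exact equation
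\begin{align}
\dot\varphi(t)&=-iH_P\varphi(t)-\int_0^tK(t,s)\varphi(s)\,ds,\qquad K=\sum_k|U_{ek}|^2K_{m_k},
\nonumber\\
K_m(t,s)&=\int\frac{d^3p}{(2\pi)^3}\,e^{-E/\Lambda-iE\tau}\,J(t)^\dagger\,\Pi\,W_{\bm p}(t,s)\,J(s).
\label{kernel}
\end{align}
Consider a second set of masses, with kernel $K'$ and full solution $\Psi'$. Let $\psi'[\varphi]$ be the daughter amplitude that the \emph{original} $\varphi$ would radiate with the new masses. The pair $(\varphi,\psi'[\varphi])$ solves the new Schr\"odinger equation with a source $h$ added to $\dot\varphi$. Duhamel's formula and unitarity therefore give
\begin{equation}
\big\|(\varphi,\psi'[\varphi])(t)-\Psi'(t)\big\|\le\int_0^t\|h(t')\|\,dt',
\qquad
h(t)=\int_0^t(K'-K)(t,s)\,\varphi(s)\,ds .
\label{compare}
\end{equation}
This inequality includes all orders of the weak interaction. Since $\|\varphi\|\le1$, it remains to estimate kernels.

For $q>0$, split the momentum integral in (\ref{kernel}) at $|\bm p|=q$, writing $K_m=K_m^<+K_m^>$. With $N=g^2/2\pi^2$ we have at once $\|K_m^<\|\le Nq^3/3$. In $K_m^>$ put $\bm p=p\bm n$ and move the radial integral to the contour
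\[
\mathcal C:\quad p=q+r-i\kappa,\qquad \kappa=\min(r,\Lambda),\qquad r\ge0 .
\]
This is allowed because the integrand is analytic for $\operatorname{Re}p>0$ and decays exponentially along the strip $-\Lambda\le\operatorname{Im}p\le0$. In the next lemma $\rho$ is the lead of the neutrino over the daughter.

\runin{Lemma.}
\emph{Let $0\le\rho\le\tau q/\sqrt{q^2+m^2}-\min(v\tau,2R)$ and $b=(\rho+1/\Lambda)^{-1}$. On $\mathcal C$ we have $|E|\ge|p|$ and $\|e^{-E/\Lambda-iE\tau}W_{p\bm n}\|\le e^{-r/\Lambda-\kappa\rho}$. Moreover}
\begin{equation}
I_j\equiv\int_{\mathcal C}|dp|\,|p|^je^{-r/\Lambda-\kappa\rho}\le2b\,(q+4b)^j,\qquad j=0,1,2 .
\label{Ij}
\end{equation}
\emph{In particular $\|\Pi\|\le1$ on $\mathcal C$, and $\|K_m^>\|\le NI_2$.}

\runin{Proof.}
Put $X=\bm n\cdot\bm x$ and $H(z)=e^{izX}H_De^{-izX}$. By (B), every matrix element of $dH/dz$ between unit vectors is bounded by $v_0$ on the real axis and has Fourier spectrum in $[-\ell,\ell]$. Such a function has exponential type at most $\ell$, and is therefore bounded by $v_0e^{\ell|\operatorname{Im}z|}$ \cite{Boas}. Thus $H(p)$ differs from the self-adjoint operator $H(\operatorname{Re}p)$ by at most $v\kappa$ in norm. It generates $W_{p\bm n}$, so $\|W_{p\bm n}\|\le e^{\kappa v\tau}$. By (A), also $\|W_{p\bm n}\|\le e^{2\kappa R}$.

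Write $p=p_1-i\kappa$ and $E=E_1-iE_2$. Then $E_1E_2=p_1\kappa$ and
\[
E_1^2-p_1^2\kappa^2/E_1^2=p_1^2+m^2-\kappa^2 .
\]
The left side increases with $E_1$, whence $p_1\le E_1\le\sqrt{p_1^2+m^2}$. So $E_1\ge r$ and $E_2\ge\kappa q/\sqrt{q^2+m^2}$, which proves the exponential bound. Since $\operatorname{Re}p^2\ge0$, we have $|E|^2=|p^2+m^2|\ge|p|^2$.

Finally, treat the two pieces of $\mathcal C$ separately. With $(c_0,c_1,c_2)=(1,2,5)$,
\[
\int_{\mathcal C}|dp|\,r^je^{-r/\Lambda-\kappa\rho}
\le b^{j+1}\left[\sqrt2\,j!+c_j(\Lambda/b)^{j+1}e^{-\Lambda/b}\right].
\]
Because $z^ne^{-z}\le(n/e)^n$, the bracket is at most $2$, $3$ and $10$ for $j=0,1,2$. Now $|p|\le q+\sqrt2\,r$ gives (\ref{Ij}). \hfill$\square$

\runin{Proof of Theorem 1.}
Fix $m>0$ and take $q=\zeta m$, the momentum at which the neutrino has speed $u$. The Lemma applies with $\rho=w\tau$ to every mass between $0$ and $m$. For this $\rho$,
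\[
(\tau+1/\Lambda)\,b\le1/w,\qquad \int_0^Tb\,d\tau\le L/w .
\]
Differentiate with respect to the squared mass $\mu$ at fixed $p$. On $\mathcal C$ we have $|\partial_\mu E|\le1/(2|p|)$ and $\|\partial_\mu\Pi\|\le1/(4|p|^2)$, so
\[
\|K_m^>-K_0^>\|\le Nm^2\left[\tfrac12(\tau+1/\Lambda)I_1+\tfrac14I_0\right]
\le Nm^2\left[\frac{q+4b}{w}+\frac b2\right].
\]
Use this when $4b\ge q$, and the bound $2NI_2\le16Nq^2b$ otherwise. In both cases the difference is at most $16Nm^2wAb$. Hence
\begin{equation}
\int_0^t\|K_m^>-K_0^>\|\,ds\le16Nm^2AL\le g^2m^2AL .
\label{fast}
\end{equation}

Put $\tau_1=\max\{2R/v,\,4/(wq)\}$. On $\tau\le\tau_1$ the two slow parts contribute at most $2Nq^3\tau_1/3$ to the integral. For $\tau>\tau_1$ put $\theta=\sqrt{\tau_1/\tau}$ and split at $\theta q$ instead. The neutrino speed there is at least $\theta u$, and $\theta u\tau-2R\ge w\tau_1/\theta$. The Lemma therefore applies with $b\le\theta/(w\tau_1)\le\theta q/4$. For every mass $m'\le m$ it gives
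\begin{equation}
\|K_{m'}\|\le N\theta^3\left[\frac{q^3}{3}+\frac{8q^2}{w\tau_1}\right],
\qquad\text{with}\quad\int_{\tau_1}^\infty\theta^3\,d\tau=2\tau_1 .
\label{tail}
\end{equation}
The slow parts and the tails of $K_m$ and $K_0$ together thus contribute at most
\begin{equation}
2N\left[q^3\tau_1+\frac{16q^2}{w}\right]
\le\frac{g^2}{\pi^2}\left[\frac{2Rq^3}{v}+\frac{20q^2}{w}\right]
\le g^2m^2\left[\frac{2\zeta^3mR}{\pi^2v}+3A\right].
\label{slow}
\end{equation}
Add (\ref{fast}) and (\ref{slow}), sum with the weights $|U_{ek}|^2$, and apply (\ref{compare}) with $K'=K_0$. \hfill$\square$

\runin{Proof of Theorem 2.}
The bound (\ref{thm2}) increases with $T$, so it suffices to take $t=T$. For a unit vector $\chi_T\in\mathcal H_P$, let $\chi(t)$ be the parent component of the massless solution that equals $(\chi_T,0)$ at time $T$. Duhamel's formula reads
\[
\langle\chi_T,\varphi(T)-\varphi^0(T)\rangle=\int_0^T\langle\chi,h\rangle\,dt .
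\]
For each mass $m$, split $K_m$ and $K_0$ at $q=\zeta m$ for all $\tau$. By (\ref{fast}), the fast parts give the first term of (\ref{thm2}).

In either slow part, fix $\bm p$. The unitary propagator $G=e^{-iE\tau}W_{\bm p}$ has a generator that differs from $H_D$ by at most $E+v|\bm p|\le2q/u$. The weak coupling in (\ref{model}) has norm at most $g\Lambda^{3/2}/\pi$. Put $\xi_\varphi=G(0,t)J\varphi$ and $y=G(0,t)Y\varphi$. Differentiating $y$ and using (\ref{gap}) gives
\[
\xi_\varphi=i\dot y+z,\qquad\|y\|\le g/Q_0,\qquad\|z\|\le g\eta_* .
\]
The vector $\xi_\chi=G(0,t)J\chi$ has a decomposition with the same bounds, so $Z(s)=\int_s^T\xi_\chi\,dt$ has norm at most $gD$. The contribution of the momentum $\bm p$ is
\[
\int_0^T\!dt\int_0^t\!ds\,\langle\xi_\chi(t),\Pi\xi_\varphi(s)\rangle
=\int_0^T\langle\xi_\chi,i\Pi y\rangle\,dt-\langle Z(0),i\Pi y(0)\rangle+\int_0^T\langle Z,\Pi z\rangle\,ds .
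\]
Its modulus is at most $g^2(T/Q_0+D^2)$. Each of the two slow parts has momentum measure at most $q^3/6\pi^2$, which gives the second term of (\ref{thm2}). \hfill$\square$

\runin{Proof of Theorem 3.}
The neutrino is not observed, so the outcome is described by operators $O_P$ on $\mathcal H_P$ and $O_D$ on $\mathcal H_D$, both between $0$ and $1$. Let $F(\mu)$ be the expectation of $O_D$ in the amplitude that $\varphi$ radiates into an unmixed neutrino of squared mass $\mu\le m_*^2$. Then
\[
P=\langle\varphi,O_P\varphi\rangle+\sum_k|U_{ek}|^2F(m_k^2).
\]
We may assume $\varepsilon_*\le1/2$, since otherwise (\ref{thm3}) is trivial. Apply (\ref{compare}) to the masses $\bar m_k$. Comparing both kernels with $K_0$ shows that its right side is at most $2\varepsilon_*$. So the expression above, with $F(\bar m_k^2)$ in place of $F(m_k^2)$, differs from $\bar P$ by at most $2\varepsilon_*(2+2\varepsilon_*)\le6\varepsilon_*$.

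Take $q=\zeta m_*$, with the corresponding $\tau_1$, and split $F=F^<+F^>$ at the fixed \emph{energy} $q/u$. The momentum $q_\mu$ at this energy lies between $q$ and $q/u$, and the speed is at least $u$. Split the kernel at $q_\mu$. Since $O_D\le1$, we have $0\le F^<\le2\int_0^Tdt\int_0^tds\,\|K^<\|$. For $\tau\le\tau_1$ use $\|K^<\|\le Nq_\mu^3/3$. For $\tau>\tau_1$ write $K^<=K_{\sqrt\mu}-K^>$, and use (\ref{tail}) and $\|K^>\|\le8Nq_\mu^2b$, with $\rho=w\tau$. By (\ref{slow}),
\[
0\le F^<\le\frac{2NT}{u^3}\left[q^3\tau_1+\frac{16q^2}{w}+\frac{8q^2L}{w}\right]\le\frac{\varepsilon_*}{u^3}.
\]

In $F^>$ use $E$ as the variable of integration. With $p=\sqrt{E^2-\mu}$ and $M=pE\,\Pi$,
\begin{align*}
F^>&=\int\frac{d\Omega}{(2\pi)^3}\int_{q/u}^\infty dE\,e^{-E/\Lambda}\langle\Phi_0,O_DM\Phi_0\rangle,\\
\Phi_j&=\int_0^Tds\,e^{iEs}\,W(T,s)\,e^{-ipX}X^jJ\varphi(s).
\end{align*}
Put $f_j=\|\Phi_j\|$. Write $f_j^2$ as twice the real part of an integral over $s<t$, and apply the Lemma with $\rho=w\tau$. This gives
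\begin{equation}
\int_{q_\mu}^\infty dp\,e^{-E/\Lambda}f_j^2\le2g^2R^{2j}\,T\int_0^TI_0\,d\tau\le\frac{4g^2TL}{w}R^{2j}.
\label{smooth}
\end{equation}
At fixed $E$ we have $\partial_\mu^2=\partial_p^2/4p^2-\partial_p/4p^3$, with the powers of $p$ standing on the left, and $\partial_p\Phi_j=-i\Phi_{j+1}$. Also $\|M\|\le pE$, $\|\partial_pM\|\le3E/2$ and $\|\partial_p^2M\|\le E/p$. Therefore
\[
\left|\partial_\mu^2\langle\Phi_0,O_DM\Phi_0\rangle\right|
\le\frac Ep\left[\frac{f_0f_2+f_1^2}{2}+\frac{2f_0f_1}{p}+\frac{5f_0^2}{8p^2}\right].
\]
Now $(E/p)\,dE=dp$ and $p\ge q$. The Cauchy--Schwarz inequality and (\ref{smooth}) give
\[
|\partial_\mu^2F^>|\le\frac{2g^2TL}{\pi^2w}\left(R+\frac1q\right)^2 .
\]
Expand $F^>(m_k^2)$ about $\bar m_k^2$. The linear terms cancel in the weighted sum, by the definition of $\bar m_k$, and the Taylor remainder is bounded by the first term of (\ref{thm3}). \hfill$\square$

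\medskip
Consider now ${}^{142}\text{Pm}^{60+}$, with energy release $Q=4.8$~MeV, and take $\Lambda=40$~MeV. At rest, rotational invariance makes $J$ a multiple $g_0$ of an isometry on the hyperfine level of spin $1/2$, and zero on the other level. The capture rate $g_0^2Q^2e^{-Q/\Lambda}/2\pi$ is measured to be $0.0051\,\text{s}^{-1}$ \cite{Winckler}. At speed $\beta$, time dilation and the spinor boost multiply $\|J\|^2$ by $(1+\beta)\sqrt{1-\beta^2}<1.3$. So we may take $g^2=2.1\times10^{-15}\,\text{eV}^{-2}\,\text{s}^{-1}$.

The ions circulate at $\beta=0.71$ on an orbit 108~m long, which fits in a ball of radius $R=28$~m. I take $v_0=0.75$ and $\ell=0.3$~fm, about 200 Compton wavelengths of the ion, which allows $v=0.8$. For three neutrinos the KATRIN limit \cite{Katrin} gives $m_*<0.46$~eV. In Theorem 2 I take $Q_0=3$~MeV and suppose $\eta\le10^{-7}$. In Theorem 3 I remove the solar splitting $\Delta m^2_{21}=7.6\times10^{-5}\,\text{eV}^2$, to which the modulation was ascribed, so that $\Xi\le(\Delta m^2_{21})^2/4$.

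A bound $\delta$ on the change of a cumulative probability up to time $T$ limits $a$ as follows. Suppose that the two rates being compared differ by $\lambda_{\rm EC}e^{-\lambda t}[a_0+a\cos(\omega t+\phi)]$, with any constant $a_0$. Before $T=3\pi/\omega$ there is a half period on which the cosine has the sign of $a_0$. The integral over it is at least $2a\lambda_{\rm EC}e^{-\lambda T}/\omega$ in modulus, and at most $2\delta$. Hence
\[
a\le\frac{3\pi e^{\lambda T}}{\lambda_{\rm EC}}\,\frac{\delta}{T}.
\]
With the laboratory values $\lambda=0.014\,\text{s}^{-1}$ and $\lambda_{\rm EC}=0.0036\,\text{s}^{-1}$, and for periods between 1~s and 11~s, substitution gives the following limits.
\begin{center}
\begin{tabular}{llccc}
& signal & $u$ & $\delta/T$ $(\text{s}^{-1})$ & $a$\\
\hline
Theorem 1 & capture probability & 0.81 & $4\times10^{-8}$ & $<1.4\times10^{-4}$\\
Theorem 2 & capture probability & 0.9 & $2\times10^{-11}$ & $<7\times10^{-8}$\\
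Theorem 3 & any recorded count & 0.9 & $4\times10^{-6}$ & $<1.4\times10^{-2}$
\end{tabular}
\end{center}
For comparison, the daughter rate proposed in \cite{Gal} has $a\approx0.42$ in this normalization.

These results have limits. Like the equations of \cite{Peshkin}, Eq.~(\ref{model}) contains at most one neutrino from the capture, so virtual neutrino pairs are omitted. The neutrino propagates freely, so magnetic-moment effects are not covered. Theorem 3 gives no useful number for the larger atmospheric splitting, whereas Theorems 1 and 2 cover all the masses. The constants are far from optimal. The order $g^2m^2T$ cannot be improved, however, since the golden-rule rate already contains the factors $(1-m_k^2/Q^2)^{1/2}$.

Within this framework the question left open in \cite{Peshkin} is settled. The emitted neutrino does act back on the decay, but it outruns the daughter too quickly to imprint on the decay law an oscillation that these experiments could see.

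\medskip
Yours faithfully,

\begin{center}
The author
\end{center}

\raggedright
\end{document}
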